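# Counting the stable pinned fluxons in a Josephson junction with a finite-length inhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stable pinned fluxons of the biased sine-Gordon equation with a step inhomogeneity in the critical current. The classification holds for all lengths and all bias currents below the critical currents of both media. A stable pinned fluxon consists of $n$ fluxons and $n-1$ antifluxons held at opposite edges of the inhomogeneity. There is at most one for each $n$, and the lengths that sustain them form nested intervals. For long inhomogeneities the number of stable states is given in closed form, and it grows without bound as the bias current decreases. This disproves the theorem of Derks, Doelman, Knight and Susanto that a microresistor selects a unique stable pinned fluxon. For microresonators it settles the stability of the families that they left open, and it gives the sharp length up to which uniqueness holds at every bias current.

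## 1 Introduction

We study a long Josephson junction whose phase difference $\phi$ obeys

$$\phi_{tt}=\phi_{xx}-D\sin\phi+\gamma-\alpha\phi_t,\qquad D(x)=\begin{cases}d,&|x|<L,\\ 1,&|x|>L.\end{cases}\tag{1}$$

Here $\alpha\ge0$ is the damping and $\gamma$ is the bias current. The inhomogeneity is a *microresistor* if $d<1$ and a *microresonator* if $d>1$.

Pinning by point defects goes back to McLaughlin and Scott [8], and the resulting bound states were studied by Gal'pern and Filippov [4]. Moroni and Plaza [9] recently classified the stationary states of one point defect without bias. For finite junctions in a magnetic field, mixed fluxon–antifluxon states were found numerically in [1].

The closest work is that of Derks, Doelman, Knight and Susanto [3], who constructed the pinned fluxons of (1) in the phase plane. Their Theorem 9 (arXiv numbering) asserts that for $0<d<1$ exactly one pinned fluxon is stable whenever any exists. Their Theorem 11 gives at least one stable pinned fluxon for $d>1$. They left open the stability of the families with a deep dip, and computed an example with two stable states.

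In a general setting, [7] relates zero eigenvalues to critical points of the length as a function of the energy inside the inhomogeneity. Knight and Derks [6] added criteria for instability and for changes of stability, and an example of bistability for a different potential. These criteria do not say how many critical points there are. That number is needed for a count, and we determine it here on the branches that can be stable.

Throughout we assume

$$0<\gamma<1,\qquad d\ge\gamma,\qquad d\ne1,$$

and put $\theta=\arcsin\gamma$ and $\beta=\arcsin(\gamma/d)$. A *pinned fluxon* is a $C^1$ solution of

$$\phi''=D\sin\phi-\gamma,\qquad \phi(-\infty)=\theta,\qquad\phi(+\infty)=\theta+2\pi.$$

As in [3], it is *stable* if $\mathcal L=\partial_x^2-D\cos\phi$ has no positive eigenvalue. It is *strictly stable* if, in addition, zero is not an eigenvalue. Strict stability implies nonlinear stability in $H^1\times L^2$, because the energy then has a nondegenerate local minimum [3, §1].

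The *rank* of a pinned fluxon is the number of points of $\beta+2\pi\mathbb Z$ in its range. Let $J_n$ be the set of $L>0$ for which there is a stable pinned fluxon of rank $n$, and let $N$ be the total number of stable pinned fluxons. Define

$$M=\frac1{2\pi\gamma}\left|\int_1^d\Big(1+\sqrt{1-\gamma^2/t^2}\Big)\,dt\right|,\qquad\text{so that}\qquad \frac{|d-1|}{2\pi\gamma}<M<\frac{|d-1|}{\pi\gamma}.$$

Theorems 4 and 6 show that the stable pinned fluxons have ranks $1,2,\dots,N$, each occurring once, and they describe every $J_n$. For all sufficiently large $L$,

$$N=\lfloor M\rfloor\quad(d<1),\qquad\qquad N=\lceil M\rceil-1\quad(d>1).\tag{2}$$

For example, $d=\frac12$ and $\gamma=\frac1{20}$ give $3<M<4$. Every sufficiently long microresistor with these parameters therefore has exactly three stable pinned fluxons, contrary to [3, Theorem 9]. Theorem 7 shows that a microresonator has $N\le1$ at every bias current if and only if $\sqrt d\tanh(\sqrt d\,L)\le1$.

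Section 2 restricts the shape of stable fluxons and derives an identity for the direction in which a length curve turns. Sections 3 and 4 treat microresistors and microresonators, and Section 5 says what remains open. The appendix contains two convexity estimates.

## 2 Stability along the length curves

### 2.1 The shape of a stable fluxon

The potentials outside and inside the inhomogeneity are

$$\begin{aligned}U(\varphi)&=\cos\theta-\cos\varphi-\gamma(\varphi-\theta),\\ W(\varphi)&=d(\cos\beta-\cos\varphi)-\gamma(\varphi-\beta).\end{aligned}$$

Both decrease by $2\pi\gamma$ when $\varphi$ increases by $2\pi$. Since $0<U(0)<\gamma\theta$ and $0<W(0)<\gamma\beta$, we have

$$U(\varphi)>1-\cos\varphi-\gamma\varphi,\qquad U(2\pi)<0,\qquad W(2\pi)<0.\tag{3}$$

Evaluating the integral in $M$ gives

$$W(\varphi)-U(\varphi)=\operatorname{sgn}(d-1)\,\big[2\pi\gamma M-|d-1|(1+\cos\varphi)\big].\tag{4}$$

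Let $\phi_{\max}\in(\pi-\theta,2\pi)$ be the first zero of $U$ to the right of $\theta$. The function $f=\operatorname{sgn}(\varphi-\theta)\sqrt{2U}$ is smooth on $(-\infty,\phi_{\max})$, and $ff'=\sin\varphi-\gamma$.

For a pinned fluxon write $p=\phi'$, $a=\phi(-L)$ and $b=\phi(L)$. Then $\frac12p^2$ equals $U(\phi)$ on the left tail, $U(\phi-2\pi)$ on the right tail, and $W(\phi)+h$ inside, for a constant $h$. Matching at $\pm L$ gives

$$(d-1)(\cos a-\cos b)=2\pi\gamma,\tag{5}$$

$$W(\varphi)+h=U(\varphi)+(d-1)(\cos a-\cos\varphi).\tag{6}$$

We call a pinned fluxon *admissible* if it has these three properties:

- $\phi<\phi_{\max}$ and $p=f(\phi)$ for $x\le-L$;
- $\phi-2\pi<\phi_{\max}$ and $p=-f(\phi-2\pi)$ for $x\ge L$;
- $p$ has at most one zero in $[-L,L]$.

Such a zero is simple, because $p$ solves a linear equation on $[-L,L]$ and $a\ne b$.

**Lemma 1.** *A stable pinned fluxon is admissible. Put*

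$$\kappa_-=(1-d)\,p(-L)\sin a,\qquad\kappa_+=(d-1)\,p(L)\sin b.$$

*If $p$ has no zero in $[-L,L]$, then $\kappa_-+\kappa_+\ge0$. If it has one, then $\kappa_\pm>0$ at each edge $\pm L$ where $p\neq0$.*

**Proof.** Stability means that $q(v)=\int(v'^2+D\cos\phi\,v^2)\,dx\ge0$ on $H^1(\mathbb R)$. Let $I$ be a component of $\{p\ne0\}$. Since $\mathcal Lp=0$ away from $\pm L$, integration by parts shows that $q(p\mathbf 1_I)$ is the sum of the $\kappa_\pm$ over the edges contained in $I$.

If this sum vanishes, then $p\mathbf 1_I$ minimises $q$ and is a $C^1$ solution of $\mathcal Lv=0$, which forces $I=\mathbb R$. So every component contains an edge, and the sum is positive unless $I=\mathbb R$. It follows that on each tail $p$ vanishes either everywhere or nowhere, and that $p$ cannot have two zeros in $[-L,L]$. ∎

### 2.2 The stability criterion

Let $\Phi(x;a)$ solve $\Phi''=d\sin\Phi-\gamma$ with $\Phi=a$ and $\Phi'=f(a)$ at $x=0$. Admissible fluxons are zeros of

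$$F(a,L)=\Phi'(2L;a)+f\big(\Phi(2L;a)-2\pi\big).$$

Put $\psi(x)=\partial_a\Phi(x+L;a)$ on $[-L,L]$, and extend it to a solution of $\mathcal L\psi=0$ on $\mathbb R$. On the left tail $\psi'=f'(\phi)\psi$, so $\psi$ is positive there and decays at $-\infty$. On the right tail, the equation $v'=-f'(\phi-2\pi)v$ likewise gives a positive decaying solution.

Define

$$\Delta=F_a=\psi'(L)+f'(b-2\pi)\psi(L).$$

By Sturm's oscillation theorem, an admissible fluxon is stable if and only if

$$\psi>0\ \text{ on }[-L,L]\qquad\text{and}\qquad\Delta\ge0.\tag{7}$$

A stable fluxon is strictly stable exactly when $\Delta>0$.

Inside the inhomogeneity the Wronskian of $p$ and $\psi$ is the constant

$$\omega=p\psi'-p'\psi=(1-d)\sin a=\frac{dh}{da}.$$

Evaluating it at $L$ gives

$$p(L)\,\Delta=\omega-(1-d)\,\psi(L)\sin b.\tag{8}$$

We call an admissible fluxon *regular* if $\sin a\sin b>0$ and, in case $p$ has a zero in $[-L,L]$, also $\omega p(-L)\ge0\ge\omega p(L)$. Since $F_L=2(d-1)\sin b$, a regular fluxon lies on a smooth curve $L=\ell(h)$.

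The formula for $\Delta$ in the next proof is a case of the Evans function formula in [6]. For regular fluxons it also gives a sufficient condition for stability.

**Lemma 2.** *A regular fluxon is stable if and only if $\ell'(h)\ge0$. It is strictly stable if and only if $\ell'(h)>0$.*

**Proof.** Differentiating $F=0$ gives $\Delta=2(1-d)^2\sin a\sin b\;\ell'(h)$. By (7), it remains to show that $\Delta\ge0$ implies $\psi>0$ on $[-L,L]$. Note that $\psi/|p|$ increases wherever $\omega p>0$.

If $\omega p(L)>0$, regularity gives $\omega p>0$ on all of $[-L,L]$, and we are done.

If $\omega p(L)\le0$, multiplying (8) by $\omega$ shows that $\psi(L)>0$. Suppose $\psi$ has a zero in $(-L,L)$. Then it has two, with a zero $x_0$ of $p$ strictly between them. But regularity gives $\omega p>0$ on $[-L,x_0)$, so $\psi>0$ there. This is a contradiction. ∎

Counting folds through the sign of a cubic integral is a classical method [2]. The new ingredient here is the identity (10).

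**Lemma 3.** *At a regular fluxon with $\ell'(h)=0$,*

$$2\omega^3\,\ell''(h)=-\int_{\mathbb R}D\sin\phi\,\psi^3\,dx.\tag{9}$$

*Moreover, for $-L\le X\le\infty$,*

$$\int_{-\infty}^X D\sin\phi\,\psi^3\,dx=\gamma\int_{-\infty}^X\psi^3\,dx-\frac{3\omega}4\int_{-L}^{\min(X,L)}\psi^2\,dx+\frac14(p\psi^3)(X).\tag{10}$$

*In particular, $\ell''(h)>0$ if $\omega<0$.*

**Proof.** Here $\Delta=0$, so $\psi$ is a positive eigenfunction and $\psi'=-f'(\phi-2\pi)\psi$ on the right tail.

The function $\chi=\partial_a^2\Phi(x+L;a)$ solves $\chi''=d\cos\phi\,\chi-d\sin\phi\,\psi^2$, with $\chi(-L)=0$ and $\chi'(-L)=f''(a)$. Hence

$$\begin{aligned}\psi(L)F_{aa}&=(\psi\chi'-\psi'\chi)(L)+f''(b-2\pi)\psi(L)^3\\&=f''(a)-\int_{-L}^Ld\sin\phi\,\psi^3\,dx+f''(b-2\pi)\psi(L)^3.\end{aligned}$$

Since $ff'''+3f'f''=-\sin\varphi$, the $x$-derivative of $f''\psi^3$ is $-\sin\phi\,\psi^3$ on the left tail and $+\sin\phi\,\psi^3$ on the right tail. Therefore $\psi(L)F_{aa}=-\int_{\mathbb R}D\sin\phi\,\psi^3\,dx$.

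By (8), $\psi(L)F_L=-2\omega$. Differentiating $F=0$ twice gives $F_{aa}+F_L\,\omega^2\ell''=0$, and (9) follows.

The Wronskian $w=p\psi'-p'\psi$ equals $\omega$ inside and vanishes on both tails. Now

$$(p\psi^3)'=4p'\psi^3+3w\psi^2,\qquad D\sin\phi=p'+\gamma,$$

and integration gives (10). The last claim follows by taking $X=\infty$. ∎

The top of the spectrum of $\mathcal L$ varies continuously along the families below. Instability and strict stability are therefore open conditions.

## 3 Microresistors ($\gamma\le d<1$)

### 3.1 The families that can be stable

Put $\nu=2\pi\gamma/(1-d)$. By (5), $\cos b-\cos a=\nu$, so pinned fluxons require $\nu\le2$. In that case $\gamma<1/\pi$, and (3) gives $U(\pi)>1$ and $\phi_{\max}>\pi$.

Let $\phi$ be stable. We first show that $p(-L)>0$. Otherwise $a\le\theta$, and $p<0$ just to the right of $-L$; when $a=\theta$ this is because $p'(-L^+)=(d-1)\gamma$. If $p(L)\le0$, then $b\ge\theta+2\pi>a$. So in every case $p$ changes sign inside, and $\phi$ has a minimum $s<a$ there.

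Lemma 1 then gives $p(-L)<0$ and $\sin a<0$, so $s<0$. By (6) and (3),

$$0=W(s)+h\ge U(s)-(1-\cos s)>0,$$

which is absurd. Hence $p(-L)>0$ and $\theta<a<\phi_{\max}$.

If $p(L)\le0$, Lemma 1 gives $a<\pi$ and $2\pi+\theta\le b<3\pi$. If $p(L)>0$, then $a<b<2\pi+\theta$, and $\cos b>\cos a$ forces $b>\pi$. In this case $\kappa_-+\kappa_+\ge0$ excludes $a\ge\pi$, $b\ge2\pi$, except for $(a,b)=(\pi,2\pi)$.

Every stable fluxon is therefore admissible and of one of three types:

- **A:** increasing, with $\pi<a<b<2\pi$;
- **B:** increasing, with $a\le\pi<b\le2\pi$;
- **C:** $a<\pi$ and $2\pi<b<3\pi$, with $p(-L)>0$.

Types A and C are regular. For type B we have $\omega\ge0$, so $\psi>0$, and (8) gives $\Delta\ge0$. Thus type B is always stable, and strictly so if $\nu<2$.

We now parametrise these types. By (4),

$$(1-d)(1+\cos a)=h_+-h,\qquad(1-d)(1-\cos b)=h-h_-,\tag{11}$$

where

$$h_+=2\pi\gamma M,\qquad h_-=2\pi\gamma(M+1)-2(1-d)=2\pi\gamma+U(0)-W(0).$$

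These two expressions for $h_-$ show that $\frac32\pi\gamma<h_-<2\pi\gamma$. Also $h_+-h_-=(1-d)(2-\nu)$.

Let $h\in[h_-,h_+]$. Then

$$W(\varphi)+h=U(\varphi-2\pi)+(1-d)(\cos\varphi-\cos b).$$

This is positive for $\varphi\le2\pi$ by (3), and also for $2\pi\le\varphi<b$ when $b\in(2\pi,3\pi)$. Each solution $a\in(0,2\pi)$ of (11) lies in $(\theta,\phi_{\max})$, because $1-\cos a\ge\nu>1-\cos\theta$ and $U(a)=W(a)+h>0$.

So there is exactly one fluxon of type A for each $h\in(h_-,h_+)$, and exactly one of type B for each $h\in[h_-,h_+]$. All of them have rank 1.

A fluxon of type C leaves the inner orbit on its first passage through $b$ if $b\le2\pi+\theta$, that is, if $h\le2\pi\gamma-W(\theta)$. Otherwise it first turns at the smallest zero $s$ of $W+h$.

If $h=2\pi\gamma n$ with $n$ an integer, this zero is the equilibrium $\beta+2\pi n$, and the orbit never turns. For $2\pi\gamma(n-1)<h<2\pi\gamma n$ the zero is simple and

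$$m<s<\beta+2\pi n,\qquad m:=2\pi n-\pi-\beta.$$

Each such $h$ in $(h_-,h_+)$ gives exactly one fluxon of type C, and its rank is $n$. The length tends to infinity when $h$ approaches a positive multiple of $2\pi\gamma$, since the orbit then passes arbitrarily close to an equilibrium.

### 3.2 The number of stable fluxons

**Theorem 4.** *Let $0<\gamma\le d<1$. For each $L>0$ and $n\ge1$ there is at most one stable pinned fluxon of rank $n$. It is strictly stable for $L$ in the interior of $J_n$. Furthermore:*

- *if $n\le M$, then $J_n=[L_n,\infty)$ with $L_n>0$, and $J_{n+1}\subset(L_n,\infty)$;*
- *if $M<n<M+1$, then $J_n$ is a compact interval, possibly a point or empty;*
- *if $n\ge M+1$, then $J_n$ is empty.*

The higher ranks require the following lemma, which is proved in the appendix.

**Lemma 5.** *Let $n\ge2$. On the type C family with $2\pi\gamma(n-1)<h<2\pi\gamma\min(n,M)$, the function $(2\pi\gamma n-h)^2\,\ell'(h)$ is strictly concave.*

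**Proof of Theorem 4.** If $\nu\ge2$, then $M<1$, and types A–C contain at most one fluxon. So assume $\nu<2$.

*Rank 1, type A.* Here $\omega<0$, so by Lemma 3 every critical point of $\ell$ is a nondegenerate minimum. The limit at $h_-$ has $a>\pi$ and $b=2\pi$, and is unstable. The limit at $h_+$ is of type B and strictly stable. By Lemma 2 there is exactly one critical point $h_A$, and the stable part of the family is $h\ge h_A$.

*Rank 1, type B.* As $h$ decreases from $h_+$ to $h_-$, the angle $a$ decreases and $b$ increases. Hence $2\ell=\int_a^b(2(W+h))^{-1/2}d\varphi$ increases strictly.

*Rank 1, type C.* Here $\omega>0$. We claim that every critical point of $\ell$ is a nondegenerate maximum.

At a critical point, let $X\in(-L,L)$ be the point where $\phi=2\pi$. For $x>X$ we have $2\pi<\phi<2\pi+\beta\le\frac52\pi$. So $\sin\phi>0$ there, and $\psi$ is positive, convex and decaying. Thus $\psi'(X)<0$, and

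$$\omega=p(X)\psi'(X)+\gamma\psi(X)<\gamma\psi(X).$$

On $[-L,X]$ we have $p>0$ and

$$\Big(\frac{\gamma\psi-\omega}p\Big)'=\frac{\omega d\sin\phi}{p^2}.$$

For $\varphi\in(0,\pi)$ we have $W(2\pi-\varphi)<W(\varphi)$. Reflection about $\pi$ therefore gives

$$\int_x^X\frac{\sin\phi}{p^2}\,dx=\int_{\phi(x)}^{2\pi}\frac{\sin\varphi\;d\varphi}{(2(W+h))^{3/2}}\le0,\qquad -L\le x\le X.$$

So $\gamma\psi>\omega$ on $[-L,X]$, and the right side of (10) is positive. The integral of $D\sin\phi\,\psi^3$ over $x>X$ is positive too. Now (9) gives $\ell''<0$, which proves the claim.

This family starts at $h_-$ from a strictly stable fluxon of type B. If $M\ge1$, then $\ell\to\infty$ as $h\uparrow2\pi\gamma$, so there is no critical point. If $M<1$, the limit at $h_+$ has $a=\pi$ and $b>2\pi$ and is unstable, so there is exactly one.

The stable fluxons of rank 1 thus form a single arc through types A, B and C, along which the length increases strictly. This proves the description of $J_1$ and the uniqueness for $n=1$.

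*Rank $n\ge2$.* The family is empty if $n\ge M+1$. Otherwise, Lemmas 2 and 5 show that its stable members form one interval of $h$-values, possibly empty, with $\ell'>0$ in its interior. This interval stays away from the lower end $2\pi\gamma(n-1)$, where $\ell\to\infty$.

If $n\le M$, then $\ell\to\infty$ at the upper end as well. Hence $J_n=[L_n,\infty)$, where $L_n$ is the minimum of $\ell$ over the family. If $n>M$, the limit at $h_+$ has $a=\pi$ and $b>2\pi$ and is unstable. Hence $J_n$ is compact.

*Nesting.* Take a fluxon of type C and rank $n+1$, with parameter $h$.

If $n=1$, the type B fluxon with the same $h$ uses a proper part of the same inner arc. If $n\ge2$, take the type C fluxon with parameter $h-2\pi\gamma$ and add $2\pi$ to it. By (11) it runs along the same inner orbit, from $b$ up to $s$ and back to a point above $b$.

In both cases we have found a shorter fluxon of rank $n$ whose half-length is at least $L_n$. So $J_{n+1}\subset(L_n,\infty)$. ∎

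The continuation argument in [3] does not account for the new branches that appear each time $h$ passes a multiple of $2\pi\gamma$. In the example with $\gamma<d$ plotted there ($d=0.2$, $\gamma=0.15$) one has $1<M<2$, so only one stable branch is unbounded.

## 4 Microresonators ($d>1$)

### 4.1 The families that can be stable

Let $\phi$ be stable. The right side of (6) is negative at $\varphi=2\pi$. Hence $b<2\pi$ and $p(L)>0$.

Suppose first that $p(-L)\ge0$. Then $\theta\le a<b<2\pi$, and (5) forces $a<\pi$. Lemma 1 gives $\kappa_+>0$, so $b<\pi$. By (6), the inner orbit continued backwards turns at some $s\in[\theta,a]$. Since $W(b)>W(s)$, we have $s\in(\beta,\pi-\beta)$. The rank is 1.

Suppose next that $p(-L)<0$. Then $\phi$ has a minimum inside, at which $d\sin\phi>\gamma$. Adding $2\pi(n-1)$, where $n$ is the rank, moves this minimum to some $s\in(\beta,\pi-\beta)$. Since $W(2\pi)<0<W(s)$, the shifted inner orbit stays in $[s,2\pi)$. Lemma 1 gives $\sin a>0$ and $\sin b>0$.

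In both cases the shifted fluxon enters at $a_{n-1}$ and leaves at $a_n$, where by (4) the angle $a_j\in(0,\pi)$ is defined by

$$(d-1)(1+\cos a_j)=2\pi\gamma(M-j)-W(s).\tag{12}$$

Also $h=-W(s)-2\pi\gamma(n-1)$, which decreases with $s$. Define

$$\Sigma_n=\{s\in(\beta,\pi-\beta):\ W(s)<2\pi\gamma(M-n)\},$$

with the extra condition $s<\phi_{\max}$ when $n=1$. Then $s\in\Sigma_n$. Because

$$W(\pi)=U(\pi-2\pi n)+2\pi\gamma(M-n)>2\pi\gamma(M-n),$$

the set $\Sigma_n$ is an interval $(\beta,s_n)$ with $s_n<\pi-\beta$. It is nonempty exactly when $n<M$.

Conversely, let $s\in\Sigma_n$. Then $\{W>W(s)\}\cap[\beta,\pi]=(s,\pi]$. The function $W-U$ increases on $(0,\pi)$ and is negative at $\beta$. So (12) has solutions $\beta<a_0<\dots<a_n<\pi$, and they satisfy

$$W(a_j)-W(s)=U(a_j-2\pi j).$$

For $j\ge1$ this gives $a_j>s$. For $j=0$, monotonicity of $W-U$ shows that $a_0<\phi_{\max}$ is equivalent to $s<\phi_{\max}$, and in that case $a_0\ge s$.

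Each $s\in\Sigma_n$ therefore gives exactly one regular fluxon of rank $n$ of the form just described. Its half-length $\ell_n(s)$ is given by

$$2\ell_n=T_n+T_{n-1},\qquad T_j(s)=\int_s^{a_j}\frac{d\varphi}{\sqrt{2(W(\varphi)-W(s))}},$$

except that $2\ell_1=T_1-T_0$ when $a_0>\theta$.

### 4.2 The number of stable fluxons

**Theorem 6.** *Let $d>1$ and $0<\gamma<1$. There is no stable pinned fluxon of rank $n\ge M$. For $n<M$ put $L_n=\min_{\Sigma_n}\ell_n$. There is exactly one stable pinned fluxon of rank $n$ if $L\ge L_n$, and none if $L<L_n$. It is strictly stable for $L>L_n$. Moreover $0<L_1<L_2<\cdots$.*

**Proof.** On all these families $\omega<0$. By Lemma 3, every critical point of $\ell_n$ is a nondegenerate minimum, so there is at most one.

As $s\downarrow\beta$ we have $T_n\to\infty$, and $a_0<\theta$ once $W(s)<W(\theta)$. Hence $\ell_n\to\infty$.

As $s\uparrow s_n$, the family converges to a pinned fluxon of finite positive length with $\sin b=0$ or $a=\phi_{\max}$. This limit is unstable by Section 4.1. By Lemma 2, $d\ell_n/ds>0$ near $s_n$.

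So $\ell_n$ has exactly one critical point. The stable fluxons are those with $s$ at or below it, and their half-lengths cover $[L_n,\infty)$ once.

Since $T_j$ increases with $j$, we have $\ell_{n+1}>\ell_n$ where both are defined. For $n\ge2$, $\Sigma_{n+1}\subset\Sigma_n$, so $L_{n+1}>L_n$.

For $n=1$ it suffices to show that the minimiser of $\ell_2$ lies below $\pi/2$, since $\pi/2<\phi_{\max}$. This is clear if $\pi/2\notin\Sigma_2$. Otherwise write

$$T_j=\int_0^{a_j-s}\big(2(W(s+t)-W(s))\big)^{-1/2}dt,\qquad j=1,2.$$

At $s=\pi/2$,

$$\frac{da_j}{ds}=\frac{d-\gamma}{(d-1)\sin a_j}>1,\qquad\partial_s\big[W(s+t)-W(s)\big]=d(\cos t-1)\le0.$$

Thus $d\ell_2/ds>0$ at $\pi/2$, as required. ∎

For $d=4$ and $\gamma=0.2$ we have $4<M<5$. The three deeper families drawn for these parameters in [3] have ranks 2, 3 and 4. Each of them contains exactly one stable branch.

### 4.3 Short microresonators

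**Theorem 7.** *Let $d>1$ and $L_*=d^{-1/2}\operatorname{artanh}(d^{-1/2})$. If $L\le L_*$, then $N\le1$ for every $\gamma\in(0,1)$. If $L>L_*$, then*

$$\lim_{\gamma\downarrow0}2\pi\gamma N=P>0,\qquad P=\max_{0\le s\le\pi,\ 0\le x\le L}\Big[\tfrac12u_s'(x)^2-\big(1-\cos u_s(x)\big)\Big],$$

*where $u_s''=d\sin u_s$, $u_s(0)=s$ and $u_s'(0)=0$.*

**Proof.** Let $u$ solve $u''=d\sin u-\gamma$ with $u(0)=s$ and $u'(0)=0$.

If $N\ge2$, then $L\ge T_1(s)$ for some $s\in\Sigma_2$. On $[0,T_1]$ the function $\rho=u'/(2\sin\frac u2)$ starts at $0$, and by (3) it ends above $1$. While $0\le\rho\le1$,

$$\rho'=(d-\rho^2)\cos\tfrac u2-\frac{\gamma}{2\sin\frac u2}<d-\rho^2.$$

Hence $L\ge T_1>\int_0^1 d\rho/(d-\rho^2)=L_*$. This proves the first claim.

Now let $P_\gamma$ be the maximum of

$$\tfrac12u'^2-U(u)=(W-U)(u)-W(s)$$

over $\beta\le s\le\pi-\beta$ and $0\le x\le L$. Continuous dependence gives $P_\gamma\to P\ge0$ as $\gamma\downarrow0$.

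If $N\ge2$, then $T_{N-1}(s)\le L$ for some $s$, so $2\pi\gamma(N-1)\le P_\gamma$.

Conversely, let $n\ge2$ and $2\pi\gamma n<P_\gamma$. A maximising $s$ is not $\beta$, where the value is $-U(\beta)<0$. By (4) it satisfies $W(s)<2\pi\gamma(M-n)$, so $s\in\Sigma_n$. The corresponding orbit passes $a_n$ before $x=L$. Hence $\ell_n(s)\le T_n(s)<L$ and $N\ge n$.

Together these give $|2\pi\gamma N-\max(P_\gamma,0)|\le4\pi\gamma$, which proves the limit. Finally, at $x=L$ the expression defining $P$ equals

$$\tfrac12s^2\big(d\sinh^2(\sqrt d\,L)-\cosh^2(\sqrt d\,L)\big)+O(s^4).$$

This is positive for small $s>0$ when $L>L_*$. ∎

In the point-defect limit $2L(d-1)\to\mu$, $d\to\infty$, the threshold $L=L_*$ becomes $\mu=2$. This agrees with the threshold in [9] for a nontrivial stationary wave in $H^1$ when $\mu>0$.

## 5 Conclusions and further work

Theorems 4 and 6 determine all stable pinned fluxons for $0<\gamma<1$ and $d\ge\gamma$, and they imply (2). Microresistors and microresonators both sustain arbitrarily many stable states carrying the same total flux, once they are long enough and the bias current is small enough.

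The count is not complete for microresistors with $d<\gamma$. By (5), only the region $d<\gamma\le(1-d)/\pi$ remains, and there the inner equation has no equilibria. Uniqueness fails in part of this region too. Indeed, for $\gamma=d$ small and $L$ large, Theorem 4 gives arbitrarily many strictly stable fluxons. By the implicit function theorem they persist for $\gamma$ slightly above $d$.

We have not determined the exact number in that region, and our results do not contradict the uniqueness theorem of [3] for $d=0$. The degenerate endpoint $\gamma=1$ is also not covered.

## Appendix: proof of Lemma 5

Put $e=2\pi\gamma n-h\in(0,2\pi\gamma)$. Splitting the inner arc at $m$ gives

$$2\ell=2\Theta(e)+S_a(h)+S_b(h),\qquad S_c=\int_c^m\frac{d\varphi}{\sqrt{2(W+h)}},$$

where, after a shift by $2\pi n$,

$$\Theta(e)=\int_{-\pi-\beta}^{s-2\pi n}\frac{d\varphi}{\sqrt{2(W-e)}}.$$

We show that $-e^2\Theta'(e)$ is concave and that $-e^2(S_a'+S_b')$ is strictly convex. The lemma follows, since

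$$2e^2\ell'=-2e^2\Theta'(e)+e^2(S_a'+S_b').$$

### A.1 The turning point

We deform the path of integration into the complex plane, as is standard for period integrals. For $v>0$ let

$$\sigma(v)=\arcsin\frac{\gamma v}{d\sinh v},$$

which decreases from $\beta$ to $0$. We have $\operatorname{Im}W(\varphi+iv)=d\sin\varphi\sinh v-\gamma v$. This is negative in the region $v>0$, $-\pi-\sigma(v)<\varphi<\sigma(v)$, and it vanishes on the boundary.

On the right side of the region write $W=-y(v)$. On the left side we then have $W=W_0+y(v)$, where $W_0=W(-\pi-\beta)\ge2\pi\gamma$. Moreover $W'(\sigma+iv)=X+iY$, with

$$X=\gamma(v\coth v-1),\qquad Y=\sqrt{d^2\sinh^2v-\gamma^2v^2}.$$

From $(X+iY)(\sigma'+i)=-y'$ we obtain $y'=Y+X^2/Y>0$. Also $y(0)=0$, and $y$ grows exponentially.

Apply Cauchy's theorem to $(2(W-e))^{-1/2}$ in this region. The integral across the region at height $v$ tends to zero as $v\to\infty$. On the boundary, the integrand equals $i(2(e-W))^{-1/2}$ wherever $W<e$. Taking real parts gives

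$$\Theta(e)=\int_0^\infty\frac{dv}{\sqrt{2(y+e)}}+\int_0^\infty\frac{|\sigma'|\,dv}{\sqrt{2(W_0+y-e)}}=:\Theta_0+\Theta_1.$$

All derivatives of $\Theta_1$ are positive, so $-e^2\Theta_1'$ is concave.

To treat $\Theta_0$ we show that $\sqrt y$ is convex. The function $X$ is nonnegative and convex. The function $Y$ is convex, because $Y^2$ is a power series in $v^2$ with nonnegative coefficients, which makes $Y$ the Euclidean norm of a sequence of nonnegative convex functions. Furthermore,

$$X\le\frac{\gamma v^2}3\le\frac{\gamma v^2}{\sqrt3}\le Y.$$

Therefore

$$y'''=\frac2Y\Big(X'-\frac{XY'}Y\Big)^2+\frac{2XX''}Y+\Big(1-\frac{X^2}{Y^2}\Big)Y''\ge0.$$

Since $y(0)=y'(0)=0$, it follows that $y'^2=2\int_0^vy'y''\,dv\le2yy''$. So $\sqrt y$ is convex.

Thus $v$ is an increasing concave function of $w=\sqrt y$, and $dv/dw\to0$ at infinity. Write $dv/dw=\varrho((w,\infty))$ for a positive measure $\varrho$. Then

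$$\sqrt2\,\Theta_0=\int\operatorname{arsinh}\frac r{\sqrt e}\,d\varrho(r),\qquad-\sqrt2\,e^2\Theta_0'=\int\frac{re}{2\sqrt{r^2+e}}\,d\varrho(r).$$

The last integrand is concave in $e$. Hence $-e^2\Theta'$ is concave.

### A.2 The edges

Let $c$ be $a$ or $b$, and let $\xi\in(\theta,\pi)$ be $c$ modulo $2\pi$. In this subsection put

$$\varepsilon=1-d,\qquad z=1-\cos\xi,\qquad p=f(\xi),\qquad r=\frac1{\varepsilon p\sin\xi},$$

$$I_j=\int_c^m(2(W+h))^{-j/2}d\varphi.$$

By (11), $dz/dh=1/\varepsilon$. Hence

$$-S_c'=r+I_3,\qquad I_j'=-rp^{1-j}-jI_{j+2}.$$

Define

$$g=\log r,\qquad k=\frac\varepsilon{p^2},\qquad\eta=\frac{p_z}p=\frac{\sin\xi-\gamma}{p^2\sin\xi},\qquad\mu=\frac1{2(2-z)}.$$

Differentiating twice in $h$, with $t=e/\varepsilon$, gives

$$(-e^2S_c')''=r\,\big(Qt^2-4Gt+2\big)+\int_c^mK(W+h)\,d\varphi,\tag{13}$$

where

$$G=g_z-k,\qquad Q=g_{zz}+g_z^2-kg_z+2k\eta+3k^2,$$

$$K(w)=15e^2(2w)^{-7/2}+12e(2w)^{-5/2}+2(2w)^{-3/2}.$$

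*The first term of (13) is positive.* Direct differentiation gives

$$g_z=\mu-\frac1{2z}-\eta,\qquad g_{zz}=2\mu^2+\frac1{2z^2}+2\eta^2-\frac{\gamma\cos\xi}{p^2\sin^3\xi}.$$

We claim that $\gamma\cos\xi/(p^2\sin^3\xi)\le\eta^2$. This is clear for $\xi\ge\pi/2$. For $\xi<\pi/2$ it follows from $\gamma\le\sin\xi$ and

$$(\sin\xi-\gamma)^2=2\int_\theta^\xi U'U''\,d\varphi\ge p^2\cos\xi.$$

Consequently

$$Q\ge2\mu^2+(\eta+k)^2+2k^2+G^2+kG>0.$$

This settles the case $G\le0$.

For $G>0$, note that $G<\mu-\eta$. If $\eta<0$, then $\xi>\pi-\theta$. In that case $p^2\ge2U(\pi)>2$ and $\mu>1/(2\sin^2\xi)$, so

$$-\eta<\mu\sin\xi\,(\gamma-\sin\xi)\le\mu/4.$$

In all cases, therefore, $G<\frac54\mu<\sqrt2\,\mu$. Hence $Q>2G^2$, and $Qt^2-4Gt+2>2(Gt-1)^2\ge0$.

*The integrals in (13) for $c=a$ and $c=b$ have a nonnegative sum.* We have $a<m$, so this is clear unless $b>m$. That can happen only for $n=2$, and then $\frac52\pi\le m<b<3\pi$.

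In this case $\cos b<0$, so $\nu<1$ and $\gamma<1/(2\pi)$. By (11), with $h<4\pi\gamma$ and $h_->\frac32\pi\gamma$,

$$1-\cos b<\min\big(\tfrac54\nu,\ 2-\nu\big)\le\tfrac{10}9.$$

Hence $b-m<\frac18$.

Let $w=W(b)+h=U(b-2\pi)$. By (3), $w>\frac12$. On $[m,b]$ the function $W$ decreases, so $W+h\ge w$. On $[b-1,b]$ we have $W'\ge-\gamma$, so $W+h\le w+\gamma<\frac43w$.

The function $K$ is decreasing, and $K(\frac43w)\ge(\frac34)^{7/2}K(w)>\frac13K(w)$. Since $a<b-1$, the sum of the two integrals is at least

$$\int_{b-1}^mK(W+h)\,d\varphi-\int_m^bK(W+h)\,d\varphi\ge\Big(\frac78\cdot\frac13-\frac18\Big)K(w)>0.$$

So $-e^2(S_a'+S_b')$ is strictly convex, and Lemma 5 is proved. ∎
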